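\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}
\usepackage{tikz}
\usetikzlibrary{shapes.geometric}

\newcommand{\card}{\operatorname{card}}
\newcommand{\degree}{\operatorname{degree}}
\newcommand{\PoA}{\operatorname{\mathsf{PoA}}}
\newcommand{\PoS}{\operatorname{\mathsf{PoS}}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\lmin}{\lambda_{\min}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Location Games on Networks:\\ Short Proofs of Existence and Efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fournier and Scarsini proved that, when sufficiently many retailers compete in location for consumers spread uniformly over a network, a pure Nash equilibrium exists. We give a short proof of this theorem with a smaller threshold. All edges carry the same arrangement of players, in which a single interval absorbs the rounding error, and players are added one at a time. We also obtain short proofs of the accompanying efficiency results: asymptotically, the price of anarchy is at most two and the price of stability is one.
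\end{abstract}

\noindent\emph{MSC Subject Classification}: Primary 91A43; secondary 91A06.

\noindent\emph{Keywords}: Hotelling games, networks, pure equilibria, apportionment, price of anarchy, price of stability.

\section{Introduction}

\subsection{The problem}

In the fixed-price version of the model of \citet{Hot}, each of $n$ retailers picks a location and serves the consumers for whom her shop is the nearest. Payoffs are discontinuous, and a pure equilibrium may fail to exist, as it does for three retailers on a segment. \citet{FS} showed that, on any network with uniformly distributed consumers, such failures occur for only finitely many $n$. They also bounded the distance that consumers travel in equilibrium, relative to the social optimum.

The difficulty in the existence theorem is one of rounding. The shops should be spaced at a scale that is common to the whole network, but this scale need not divide the lengths of the edges, and the total number of shops has to be exactly $n$.

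\subsection{Our contribution}

One device solves both rounding problems. On each edge all the intervals between consecutive players have a common length $2\xi$, except for one, whose length may be anything in $[0,2\xi]$. As $\xi$ decreases, the exceptional intervals grow. When one of them reaches length $2\xi$, we count it as an ordinary interval and open a new exceptional interval of length zero on that edge. This adds exactly one player, so no value of $n$ is skipped.

To verify the equilibrium conditions, we observe that, when a player with payoff $\rho$ leaves the market, every consumer remains within distance $\rho$ of a shop. This bounds her payoff wherever she returns. The whole existence proof consists of Lemmata~\ref{le:plans} and~\ref{le:equilibrium}, and it lowers the threshold of \citet{FS} on every network.

For efficiency, we show that in any equilibrium the average distance traveled is at most half of the lowest payoff. This one inequality handles both the worst and the best equilibrium. No proof below relies on a result from the literature.

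\subsection{Related literature}

\citet{EL} studied the equilibria on a segment. For six players they form a family in which the two middle players may stand together or apart, and our arrangement extends this family to an arbitrary edge.

The existence theorem on networks was stated by \citet{Pal}, whose manuscript we know through the account in \citet{FS}. According to that account, his construction misses some values of $n$. \citet{FS} gave a complete proof, which is the closest work to ours and the simplest earlier proof that we know. Remark~\ref{re:compare} says what we take from it. \citet{Fou} constructs approximate equilibria for nonuniform distributions of consumers.

Our rule for adding a player is the highest-averages rule of apportionment theory \citep[see][]{BY}, with edges in the role of parties. For games with finitely many relevant locations, studied by \citet{NS}, a greedy rule of this kind is used by \citet{FHMT} to construct equilibria. There the locations stay fixed, whereas here they move as $n$ grows.

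\subsection{Organization of the paper}

Section~\ref{se:model} sets the notation. Section~\ref{se:existence} contains the existence theorem and Section~\ref{se:efficiency} the efficiency bounds. Section~\ref{se:examples} illustrates the construction.

\section{The model}\label{se:model}

\subsection{The network}

Let $(V,E)$ be a finite connected graph with at least one edge. Loops and parallel edges are allowed. The \emph{network} $S$ is obtained by regarding each edge $e$ as an interval of length $\lambda(e)>0$. It carries the length measure $\lambda$ and the shortest-path distance $d$. We set $\Lambda=\lambda(S)$ and $\lmin=\min_{e\in E}\lambda(e)$.

For $w\in S$, let $\degree(w)$ be the number of directions in which one can leave $w$, so that interior points of edges have degree $2$. A \emph{leaf} is a vertex of degree $1$. The number of ends of $e$ that are leaves is denoted by $t_e\in\{0,1,2\}$.

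\subsection{The normal-form game}

In the \emph{location game} $\mathcal{L}(n,S)$, each player $i\in\{1,\dots,n\}$ opens a shop at a point $x_i\in S$. Consumers are distributed according to $\lambda$ and go to the nearest occupied point, with ties split equally among the nearest points. The players at a point share equally the mass that it attracts, and these shares are their payoffs. A profile $\bx\in S^n$ is a \emph{pure Nash equilibrium}, or simply an \emph{equilibrium}, if no player can raise her payoff by moving alone.

Payoffs are easy to compute when all vertices other than leaves are occupied. The occupied points then cut $S$ into intervals of two kinds: \emph{gaps}, which have both ends occupied, and \emph{stubs}, which join an occupied point to an empty leaf. A consumer cannot leave such an interval without meeting a shop. Hence each end of a gap attracts the nearer half of it, and the occupied end of a stub attracts all of it.

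\section{Existence of equilibria}\label{se:existence}

\begin{theorem}\label{th:existence}
The game $\mathcal{L}(n,S)$ has a pure Nash equilibrium whenever
\[
n\ \ge\ \bar n:=3\card(E)+\sum_{e\in E}\left\lfloor\frac{3\lambda(e)}{\lmin}\right\rfloor .
\]
\end{theorem}

This implies Theorem~3.1 of \citet{FS} together with its explicit threshold, which has $\lceil 5\lambda(e)/\lmin\rceil$ in place of $\lfloor 3\lambda(e)/\lmin\rfloor$.

\subsection{Proofs}

\begin{definition}
A \emph{plan} consists of a scale $\xi>0$ and integers $q_e\ge 2$, for $e\in E$, such that
\begin{equation}\label{eq:plan}
(2q_e+t_e)\,\xi\ \le\ \lambda(e)\ \le\ (2q_e+t_e+2)\,\xi
\qquad\text{for all } e\in E.
\end{equation}
The \emph{size} of the plan is $\sum_{e\in E}(q_e+t_e+2)$.
\end{definition}

\begin{lemma}\label{le:plans}
There is a plan of every size $n\ge\bar n$.
\end{lemma}

\begin{proof}
The choice $\xi=\lmin/6$ and $q_e=\lfloor 3\lambda(e)/\lmin-t_e/2\rfloor\ge2$ satisfies \eqref{eq:plan}. This plan has size at most $\bar n$, because $q_e+t_e\le\lfloor 3\lambda(e)/\lmin\rfloor+1$.

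Given any plan, decrease $\xi$ until the right inequality in \eqref{eq:plan} is an equality for some edge, that is, replace $\xi$ with $\max_{e}\lambda(e)/(2q_e+t_e+2)$. All the inequalities remain true. Now increase $q_e$ by one on one such edge. The left inequality for that edge becomes an equality, so we have a plan whose size is larger by one. The lemma follows by induction.
\end{proof}

\begin{lemma}\label{le:equilibrium}
If there is a plan of size $n$ and scale $\xi$, then $\mathcal{L}(n,S)$ has an equilibrium whose lowest payoff is $\xi$.
\end{lemma}

\begin{proof}
\emph{The profile.} On each edge $e$, set aside a stub of length $\xi$ at each leaf. Cut the rest of $e$, starting from either end, into consecutive intervals of lengths
\[
2\xi,\quad r_e,\quad \underbrace{2\xi,\ \dots,\ 2\xi}_{q_e-1\,\ge\,1},
\qquad\text{where } r_e:=\lambda(e)-(2q_e+t_e)\xi\in[0,2\xi].
\]
Place one player at each of the $q_e$ cuts; if $r_e=0$, two of these players stand together. Call a point a \emph{hub} if it is a vertex other than a leaf, or the inner end of a stub. Place $\degree(w)\ge2$ players at each hub $w$ (see Figure~\ref{fi:edge}). Each end of an edge accounts for two hub players if it is a leaf and for one otherwise. So the number of players is $\sum_e(q_e+t_e+2)=n$.

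\emph{Payoffs.} A hub attracts $\xi$ from each direction, so its players earn exactly $\xi$. Every other player is either alone and next to a gap of length $2\xi$, or one of a pair between two such gaps. She therefore earns at least $\xi$.

\emph{Deviations.} Remove a player, and let $\rho\ge\xi$ be her payoff. All hubs remain occupied. If she was alone, her two gaps merge into a gap of length $2\rho$; otherwise no gap changes. Thus all gaps now have length at most $2\rho$, and all stubs have length at most $\rho$.

Let her return at any point $w$. If $w$ is empty, she obtains half of a gap or part of a stub, hence at most $\rho$. If $w$ is occupied, it attracts at most $\rho\cdot\degree(w)$. At least $\degree(w)-1$ other players are there, because $w$ is a hub or has degree $2$. So again she obtains at most $\rho$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,xscale=1.15,
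 one/.style={circle,fill=blue,inner sep=2pt},
 hub/.style={diamond,fill=red,inner sep=2.5pt}]
\draw (0,0)--(10,0);
\draw (10,-0.1)--(10,0.1);
\node[hub] at (0,0) {};
\node[hub] at (9.1,0) {};
\foreach \p in {1.8,2.7,4.5,7.3} {\node[one] at (\p,0) {};}
\node[above] at (0.9,0) {$2\xi$};
\node[above] at (2.25,0) {$r_e$};
\node[above] at (3.6,0) {$2\xi$};
\node[above] at (5.9,0) {$\cdots$};
\node[above] at (8.2,0) {$2\xi$};
\node[above] at (9.6,0) {$\xi$};
\node[below] at (0,-0.2) {$\degree(v)$};
\foreach \p in {1.8,2.7,4.5,7.3} {\node[below] at (\p,-0.2) {$1$};}
\node[below] at (9.1,-0.2) {$2$};
\node[left] at (-0.15,0) {$v$};
\node[right] at (10,0) {leaf};
\end{tikzpicture}
\caption{\label{fi:edge}An edge with $t_e=1$. Diamonds are hubs. Lengths are shown above the edge and numbers of players below it.}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{th:existence}]
Apply Lemma~\ref{le:equilibrium} to the plan of size $n$ given by Lemma~\ref{le:plans}.
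\end{proof}

\begin{remark}\label{re:compare}
Several ingredients come from \citet{FS}, who build on \citet{Pal}: the common scale $\xi$, the $\degree(w)$ players at each hub, and the principle that payoffs should be at least $\xi$ and gaps at most $2\xi$. The simplifications are the following.
\begin{enumerate}[(a)]
\item Their proof has three arrangements, one for each value of $t_e$. Each spreads the rounding error over intervals of length $\alpha(e)\xi$, and each requires a proof that $1\le\alpha(e)\le2$. Here there is one arrangement and no such estimate. The length $r_e$ may be arbitrarily small, since each of the two players who bound it already collects $\xi$ on her other side.
\item They analyze the jumps of a counting function, build an equilibrium with between $n$ and $n+\card(E)$ players, and then delete redundant players, for whom a place has been reserved on every edge. Here a surplus never arises. Passing from $r_e=2\xi$ to $r_e=0$ does create a redundant player in their sense, but the two profiles are instances of the same arrangement, so no separate argument is needed.
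\end{enumerate}
\end{remark}

\section{Efficiency of equilibria}\label{se:efficiency}

Let $d(\bx,y)=\min_i d(x_i,y)$. The \emph{social cost} of a profile is the total distance traveled by the consumers, $C(\bx)=\int_S d(\bx,y)\,\mathrm{d}\lambda(y)$.

\begin{definition}
Suppose that the set $\mathcal{E}_n$ of equilibria of $\mathcal{L}(n,S)$ is nonempty. The \emph{price of anarchy} and the \emph{price of stability} are
\[
\PoA(n)=\frac{\sup_{\bx\in\mathcal{E}_n}C(\bx)}{\inf_{\bx\in S^n}C(\bx)},
\qquad
\PoS(n)=\frac{\inf_{\bx\in\mathcal{E}_n}C(\bx)}{\inf_{\bx\in S^n}C(\bx)}.
\]
\end{definition}

Let $\kappa\le2\card(E)$ be the sum of the degrees of the vertices other than leaves.

\begin{theorem}\label{th:efficiency}
The following bounds hold on every network $S$.
\begin{enumerate}[{\rm (a)}]
\item If $\mathcal{L}(n,S)$ has an equilibrium, then $\PoA(n)\le 2+\kappa/n$.
\item If $n\ge\bar n$, then
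\[
1\le\PoS(n)\le\frac{n+\card(E)}{n-3\card(E)}.
\]
In particular, $\PoS(n)\to1$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

This implies Theorem~4.2 of \citet{FS}, and the bound in (a) equals their function $\Phi(n)$. Their argument first shows that, for large $n$, every equilibrium occupies all vertices of degree at least $3$, and then applies majorization. Lemma~\ref{le:upper} avoids both steps and holds for every $n$. Lemma~\ref{le:lower} is theirs, and we follow their proof, with the Cauchy--Schwarz inequality in place of majorization.

\subsection{Proofs}

Given a profile, an \emph{exit} is an occupied point together with one of the directions out of it.

\begin{lemma}\label{le:upper}
If $\bx$ is an equilibrium with lowest payoff $\rho$, then $C(\bx)\le\rho\Lambda/2$.
\end{lemma}

\begin{proof}
A \emph{route} to an empty point $y$ is a path of length $d(\bx,y)$ from an occupied point to $y$. Along a route, $d(\bx,\cdot)$ equals the length covered. Number the exits, and assign each empty point to the first exit by which a route to it starts. Let $B_j$ be the set of points assigned to exit $j$, which is a finite union of intervals. Put $b_j=\lambda(B_j)$, so that $\sum_j b_j=\Lambda$.

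Suppose that a player with payoff $\rho$ moves to the point $z$ at a small distance $\varepsilon$ along exit $j$. Apart from this initial stretch, every point $y\in B_j$ has a route through $z$, so $d(z,y)<d(\bx,y)$. She thus earns at least $b_j-\varepsilon$. Since $\bx$ is an equilibrium, $b_j\le\rho$.

If $y\in B_j$, then a route to $y$ by exit $j$ lies in $B_j$, except for its starting point. Indeed, a route to one of its points by an earlier exit could be continued to a route to $y$. Consequently, if $d(\bx,\cdot)>s$ somewhere in $B_j$, then $B_j$ contains a path of length $s$ on which $d(\bx,\cdot)\le s$. Hence
\[
\lambda\{y\in B_j: d(\bx,y)>s\}\le\max(b_j-s,0)\qquad\text{for all } s\ge0.
\]
Integrating over $s$ and summing over $j$ gives $C(\bx)\le\sum_j b_j^2/2\le\rho\Lambda/2$.
\end{proof}

\begin{lemma}\label{le:lower}
Every $\bx\in S^n$ satisfies $C(\bx)\ge\Lambda^2/(4n+2\kappa)$.
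\end{lemma}

\begin{proof}
Open an extra shop at each vertex other than a leaf, which cannot increase the cost. The network is now divided into halves of gaps and stubs, one for each exit, and there are at most $2n+\kappa$ exits. If these intervals have lengths $b_j$, then $\sum_j b_j=\Lambda$ and the cost is $\sum_j b_j^2/2$. The Cauchy--Schwarz inequality gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:efficiency}]
(a) The payoffs sum to $\Lambda$, so the lowest is at most $\Lambda/n$. By Lemma~\ref{le:upper}, every equilibrium costs at most $\Lambda^2/(2n)$. Divide by the bound of Lemma~\ref{le:lower}.

(b) Take a plan of size $n$ and scale $\xi$. Summing the left inequalities in \eqref{eq:plan} gives
\[
\Lambda\ \ge\ \xi\Bigl(2n-\sum_{e\in E}(t_e+4)\Bigr)\ \ge\ 2\xi\,\bigl(n-3\card(E)\bigr).
\]
By Lemmata~\ref{le:equilibrium} and~\ref{le:upper}, some equilibrium costs at most $\xi\Lambda/2\le\Lambda^2/(4n-12\card(E))$. By Lemma~\ref{le:lower}, every profile costs at least $\Lambda^2/(4n+4\card(E))$. This proves the upper bound, and $\PoS(n)\ge1$ holds by definition.
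\end{proof}

\section{Examples}\label{se:examples}

\subsection{The segment}

On $S=[0,1]$ we have $t_e=2$, and the plans of size $6$ are given by $q_e=2$ and $1/8\le\xi\le1/6$. They place a pair at each of $\xi$ and $1-\xi$, and one player at each of $3\xi$ and $1-3\xi$. This is the six-player family of \citet{EL}. At $\xi=1/8$ the middle gap has length $2\xi$, and the step in Lemma~\ref{le:plans} adds a seventh player at $3/8$.

\subsection{The star}

Consider a star with $k\ge3$ rays of length $1$. At the scale $\xi=1/7$, both $q_e=2$ and $q_e=3$ satisfy \eqref{eq:plan} on every ray. There are $k$ players at the center. At distances $2/7$, $4/7$, $6/7$ from the center, a ray carries $1,1,2$ players if $q_e=2$, and $2,1,2$ players if $q_e=3$. Switching the rays one at a time gives an equilibrium for each $n$ from $5k$ to $6k$, although all edges have the same length.

Here $\bar n=6k$, while the general threshold of \citet{FS} is $8k$. Neither is sharp: their separate analysis of this network gives the exact threshold $3k-1$.

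\end{document}
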